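\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\du}{\operatorname{Du}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Invariants of several screws]{Fundamental theorems for the Euclidean invariants of several screws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the group $SE(3)$ of rigid motions act on $m$ copies of its Lie algebra, the space of screws. For every $m$, we show that the ring of invariants is minimally generated by the real and dual parts of the dot and triple products, together with the $6\times6$ determinants. We prove that this ring is Gorenstein and compute its Hilbert series. These results hold in every characteristic other than $2$ and $3$. In characteristic $0$ we also find generators for the ideal of relations. This solves a problem left open by Daher--Donelan and Crook--Donelan.
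\end{abstract}

\maketitle

\section*{Introduction}

In \cite{dg}, Donelan and Gibson studied the polynomial invariants of the adjoint action of $SE(3)$. An element $s=(\omega,v)$ of the Lie algebra is called a twist or a screw, and the invariants of one screw are generated by $\omega\cdot\omega$ and $\omega\cdot v$. A mechanism with $m$ joints gives $m$ screws (cf. \cite{selig}), so one asks for the ring
$$R=K[\mathfrak{se}(3)^{\oplus m}]^{SE(3)}.$$
The group is not reductive, and Weyl's theorems \cite{weyl} do not apply to it.

The case $m=2$ is known (\cite{pan,cd}). Daher and Donelan \cite{dd} obtained invariants and relations for all $m$ from Study's principle of transference: one writes $s=\omega+\e v$ with $\e^2=0$, and takes the real and dual parts of the invariants of $SO(3)$. They showed that for $m=3$ thirteen of these generate the invariants rationally, and they left even finite generation open for $m\ge3$. Crook and Donelan \cite{cd} obtained partial results for $m=3$ by means of SAGBI bases.

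Our aim is to determine $R$ for all $m$. Put $V=\mathfrak{se}(3)$, equipped with the Klein form $\omega\cdot v$. The argument runs as follows.

\begin{itemize}
\item We realize $SE(3)$ as the stabilizer in $SO(V)$ of a self-dual three-form (Lemma \ref{stab}).
\item The closure of the orbit of this form is a normal quartic hypersurface. This presents $R$ as a quotient of a ring of $SO(V)$-invariants by one element (Proposition \ref{transfer}).
\item We write the $SO(V)$-invariants as trivalent diagrams, and evaluate the diagrams by means of dual numbers (\S\ref{alg}).
\item We derive the relations from the equations of the $O(V)$-orbit closure (\S\ref{rel}).
\item Moving the level set of the quartic, we exhibit $R$ as a flat limit of the ring of invariants of $SO_3\times SO_3$ (\S\ref{gor}).
\end{itemize}

The outcome is the following (Theorem \ref{main}).

\begin{itemize}
\item \textbf{First fundamental theorem.} The real and dual parts of $s_i\cdot s_j$ and of $[s_i,s_j,s_k]$, together with the determinants of six screws, generate $R$ minimally. So transference generates all invariants if and only if $m\le5$.
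\item \textbf{Second fundamental theorem.} In characteristic $0$, the ideal of relations is generated by four explicit families, of degree at most $28$ for every $m$. We do not claim that this list is minimal.
\item \textbf{Geometry.} $R$ is factorial and Gorenstein. Its Hilbert series is the square of that of the $SO_3$-invariants of $m$ vectors.
\end{itemize}

We also obtain the screw-valued covariants, the invariants of screw systems, and the invariants of the translation subgroup.

The passage from $SE(3)$ to $SO(V)$ is the transfer principle (cf. \cite{gr}). Once the action is extended to $SO(V)$, finite generation by itself follows from the Had\v ziev--Grosshans theorem on unipotent radicals of parabolic subgroups \cite{gr}, but that theorem does not name generators or relations. The orbits and the quartic invariant of three-forms in dimension six are classical (cf. \cite{hit}), and our diagrams are those used for Lie algebra weight systems (cf. \cite{bn}). Finally, $SE(3)$ is the first jet group of $SO_3$. General criteria for jet invariants to come from ordinary invariants were given in \cite{lss}; the determinant of six screws is a first order jet invariant which is not a polynomial in ordinary invariants and their first derivatives.

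In \S\ref{prelim} we fix notation and state the results that we quote. In \S\ref{action} we pass to the group $SO(V)$. In \S\ref{alg} we set up the calculus of diagrams and find the generators. The relations are found in \S\ref{rel}, and \S\ref{gor} treats the Hilbert series and the Gorenstein property. In \S\ref{inv} we collect the results and give the applications.

\section{Preliminaries}\label{prelim}

Throughout, $K$ is algebraically closed of characteristic different from $2$ and $3$. The real group $SE(3)$ is Zariski dense in its complexification, and our generators and relations have rational coefficients. Hence the results for $K=\mathbb C$ give the corresponding results over $\mathbb R$.

\subsection{Screws as dual vectors}
Let $D=K[\e]$ with $\e^2=0$. We write $\re(p+\e q)=p$ and $\du(p+\e q)=q$, so that $\re z=\du(\e z)$. Let
$$V=D^3,\qquad G=SO_3(D),\qquad W=V^{\oplus m},\qquad R=K[W]^G,$$
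where $V$ is viewed as a $K$-space of dimension $6$. An element of $G$ acts by $\omega+\e v\mapsto g\omega+\e(gv+t\times g\omega)$, with $g\in SO_3(K)$ and $t\in K^3$. This is the adjoint action of $SE(3)$.

Let $e_1,e_2,e_3$ be the standard basis of $K^3$, and put $f_i=\e e_i$. The coordinates on $V$ are $\omega_1,\omega_2,\omega_3,v_1,v_2,v_3$. Define $K$-valued forms $a,a',b,b',\Delta$ on $V$ by
\begin{gather*}
x\cdot y=a(x,y)+\e a'(x,y),\qquad [x,y,z]=b(x,y,z)+\e b'(x,y,z),\\
\Delta=\omega_1\wedge\omega_2\wedge\omega_3\wedge v_1\wedge v_2\wedge v_3.
\end{gather*}
Here $[x,y,z]$ is the determinant over $D$, and wedge products are signed sums over shuffles. All five forms are $G$-invariant. The form $a'$ is non-degenerate, and the basis dual to $(e_i,f_i)$ is $(f_i,e_i)$. The groups $O(V)$ and $H=SO(V)$, and all contractions of tensors on $V$, refer to $a'$.

\begin{defn}
For $(s_1,\dots,s_m)\in W$, the \emph{basic invariants} are the values
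$$a_{ij},\ a'_{ij}\quad(i\le j),\qquad b_{ijk},\ b'_{ijk}\quad(i<j<k),\qquad \Delta_I\quad(\#I=6)$$
of these forms on the $s_i$. The \emph{weight} of a polynomial is its degree in the $\omega$'s minus its degree in the $v$'s. Thus $a,a',b,b',\Delta$ have weights $2,0,3,1,0$.
\end{defn}

\subsection{Orthogonal groups}
We quote the classical theorems in the following form.

\begin{thm}[{\cite[Chapter II]{weyl}, \cite[\S5]{dp}}]\label{weyl}
Consider any number of vectors in a non-degenerate quadratic space of dimension $n$.
\begin{enumerate}
\item The $O_n$-invariants are generated by the inner products. The $SO_n$-invariants are spanned by the products of inner products and at most one determinant.
\item Let $\operatorname{char}K=0$. The relations among the inner products are generated by the minors of size $n+1$ of the Gram matrix. For $SO_n$ one adds the expressions of the products of two determinants as Gram minors, and the relations
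$$\sum_{i=0}^n(-1)^i\langle x,y_i\rangle\det(y_0,\dots,\widehat{y_i},\dots,y_n)=0.$$
\end{enumerate}
\end{thm}

Let $A=K[(K^3)^{\oplus m}]^{SO_3}$. Its multigraded Hilbert series does not depend on $K$ (\cite[\S5]{dp}). It is the sum of Schur polynomials
\begin{equation}\label{hilbA}
h_A=\sum_{\substack{\lambda_1\ge\lambda_2\ge\lambda_3\ge0\\ \lambda_1\equiv\lambda_2\equiv\lambda_3\ (\mathrm{mod}\ 2)}}s_\lambda(t_1,\dots,t_m).
\end{equation}

\subsection{Three-forms in dimension six}\label{three}
We may identify $V$ with $\wedge^2E$ and $H$ with $SL(E)/\{\pm1\}$, where $\dim E=4$. Then
$$\Lambda:=\wedge^3V^*=\Lambda_+\oplus\Lambda_-,\qquad \Lambda_+\cong S^2E,\quad\Lambda_-\cong S^2E^*.$$
These irreducible summands are spanned by the Pl\"ucker vectors of the two families of maximal isotropic subspaces of $V^*$, and a reflection interchanges them. We have
$$b'=v_1\wedge\omega_2\wedge\omega_3+\omega_1\wedge v_2\wedge\omega_3+\omega_1\wedge\omega_2\wedge v_3.$$
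The three terms come from maximal isotropic subspaces which meet pairwise in lines, and so belong to one family. We choose the notation so that $b'\in\Lambda_+$.

Regard $\Lambda_+$ as the space of symmetric $4\times4$ matrices, and let $\delta$ be the determinant. For $c\in K$ put $Z_c=\{\delta=c\}$. For $c\ne0$ this is a smooth hypersurface and a single $SL(E)$-orbit, with stabilizer $SO_4$. The hypersurface $Z_0$ is reduced and irreducible, and the matrices of rank $3$ form its smooth locus and a single orbit. The matrices of smaller rank form a set of dimension $7$, that is, of codimension $2$ in $Z_0$. In particular $Z_0$ is normal.

\subsection{Good filtrations}\label{good}
Call an $SL(E)$-module \emph{good} if it has an ascending filtration whose factors are dual Weyl modules $\nabla(\mu)$. In characteristic $0$ every module is good. We need the following facts. For (a)--(c) see \cite[II.4]{jan}, and for (d) see \cite[\S\S5--6]{dp} and \cite{boffi}.
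\begin{enumerate}
\item[(a)] Tensor products of good modules are good.
\item[(b)] If $M$ is good, then $H^1(SL(E),M)=0$.
\item[(c)] Let $M$ be good and finite dimensional, with a highest weight $\mu$ of multiplicity one. Then a non-zero map $M\to\nabla(\mu)$ is surjective and has good kernel.
\item[(d)] $K[V]$ and $K[\Lambda_+]$ are good, and so is the span $M_t\subset K[\Lambda_+]$ of the $t\times t$ minors. Each degree of $K[\Lambda_+]$ has a good filtration in which every step is the sum of the previous step and the image of a product $N=M_{t_1}\otimes\dots\otimes M_{t_n}$. The corresponding factor is $\nabla(\mu)$, where $\mu$ is the highest weight of $N$.
\end{enumerate}

\section{The $SO(V)$-action}\label{action}

In this section we express $R$ through the ring $\mathcal R=K[W\times\Lambda_+]^H$.

Let $P,Q$ be $D$-linear forms on $V$, and let $L$ be a $D$-bilinear form. Contraction is evaluation on $\sum_i(e_i\otimes\e e_i+\e e_i\otimes e_i)$. Hence the contractions of $\du P\otimes\du Q$ and of $\du L$ are respectively
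\begin{equation}\label{contr}
\du\Bigl(\sum_iP(e_i)Q(e_i)\Bigr)\qquad\text{and}\qquad\du\Bigl(2\e\sum_iL(e_i,e_i)\Bigr).
\end{equation}
For $\varphi\in\Lambda$, let $B(x,y;\varphi)$ be the contraction of $\varphi(x,\cdot,\cdot)$ with $\varphi(y,\cdot,\cdot)$, slot by slot. Since $\sum_{i,j}[x,e_i,e_j][y,e_i,e_j]=2\,x\cdot y$, we get from \eqref{contr}
\begin{equation}\label{bubble}
B(x,y;b')=4\,a(x,y).
\end{equation}

\begin{lem}\label{stab}
The scheme-theoretic stabilizer of $b'$ in $H$ is $G$. The orbit $H\cdot b'$ is the set of matrices of rank $3$ in $\Lambda_+$.
\end{lem}

\begin{proof}
Let $h$ be a point of $H$, with values in any $K$-algebra, which fixes $b'$. By \eqref{bubble} it preserves $a$. As $a(x,y)=a'(\e x,y)$, it commutes with $\e$. So $h$ is $D$-linear and preserves the dot product. It also preserves $b(x,y,z)=b'(\e x,y,z)$, hence the triple product. Thus $h$ is a point of $G$. The converse is clear.

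The orbit therefore has dimension $15-6=9$, so $b'$ has rank at least $3$. Rank $4$ is impossible, because $G$ is not reductive.
\end{proof}

\begin{prop}\label{transfer}
Evaluation at $b'$ induces an isomorphism $\mathcal R/(\delta)\cong R$. Moreover $\mathcal R/(\delta-1)\cong A\otimes A$. Both isomorphisms preserve the multidegree in $s_1,\dots,s_m$.
\end{prop}

\begin{proof}
The module $K[W\times\Lambda_+]$ is good. Applying \S\ref{good}(b) to multiplication by $\delta-c$, we obtain $\mathcal R/(\delta-c)=K[W\times Z_c]^H$.

Let $c=0$. Evaluation at $b'$ maps this ring injectively to $R$, since the orbit is dense. By Lemma \ref{stab} the orbit is isomorphic to $H/G$. So for $f\in R$, the formula $(s,hb')\mapsto f(h^{-1}s)$ defines an $H$-invariant regular function on $W\times H\cdot b'$. The complement of this set has codimension $2$ in the normal variety $W\times Z_0$. Hence the function extends, which proves surjectivity.

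In the same way, $K[W\times Z_1]^H=K[W]^{SO_4}$. The group $SO_4$ acts on $\wedge^2E=K^3\oplus K^3$ through its quotient $SO_3\times SO_3$, so this ring is $A\otimes A$.
\end{proof}

\begin{prop}\label{multilinear}
Let $\tau\in V^{\otimes3}$ correspond to $b'$ under $V\cong V^*$. Then $R$ is spanned by the functions $\Phi(s;\tau^{\otimes r})$, $r\ge0$, where $\Phi$ is an $H$-invariant of $m+3r$ vectors which is multilinear in the last $3r$ of them.
\end{prop}

\begin{proof}
Let $N\to\nabla(\mu)$ be as in \S\ref{good}(d). By \S\ref{good}(a)--(c), the map
$$(K[W]\otimes N)^H\longrightarrow(K[W]\otimes\nabla(\mu))^H$$
is surjective. Induction along the filtration shows that $\mathcal R$ is the sum of the images of the spaces $(K[W]\otimes N)^H$.

Only minors of size $t\le4$ occur, and $4!$ is invertible. So symmetrization lifts $M_t$ to $(\Lambda_+^*)^{\otimes t}$, and $N\to K[\Lambda_+]$ factors equivariantly through some $(\Lambda_+^*)^{\otimes r}$. Finally, $\Lambda_+$ is a direct summand of $V^{\otimes3}$. Now apply Proposition \ref{transfer}.
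\end{proof}

\section{Diagrams and generators}\label{alg}

We now evaluate the functions of Proposition \ref{multilinear}. The evaluation is carried out in an algebra given by generators and relations, so that it can be used again in \S\ref{rel}.

\subsection{The algebra $T$}
Let $\mathcal P$ be the polynomial ring on symbols for the dot and triple products of $m$ letters, so that $A$ is a quotient of $\mathcal P$. Let $F_0$ be the polynomial ring on symbols $a_{ij},a'_{ij},b_{ijk},b'_{ijk}$, symmetric or alternating in their indices. Sending the symbols of $\mathcal P$ to $a_{ij}+\e a'_{ij}$ and $b_{ijk}+\e b'_{ijk}$ defines a homomorphism $\mathcal P\to F_0[\e]$. Put
$$T=F_0\big/\bigl(\re f,\ \du f\ :\ f\in\ker(\mathcal P\to A)\bigr).$$
We get homomorphisms $A\to T[\e]$ and $\pi:T\to R$. The second exists because the relations of $A$ hold for vectors over any commutative $K$-algebra.

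For additional letters $x,y$, write $T(x,y)$ for the part of the corresponding algebra on $m+2$ letters which has degree one in $x$ and in $y$. The notations $A(x)$, $A(x,y)$ and $F_0(x,y)$ are similar. For $h\in A(x,y)$ put $\tr h=\sum_ih(e_i,e_i)\in A$.

\begin{lem}\label{formal}
There is a $T$-linear map $c_{xy}:T(x,y)\to T$ such that
\begin{align*}
c_{xy}\bigl(\du(\alpha f)\du(\beta g)\bigr)&=\du\bigl(\alpha\beta\tr(fg)\bigr),\\
c_{xy}\bigl(\du(\alpha h)\bigr)&=\du(2\e\alpha\tr h)
\end{align*}
for $\alpha,\beta\in T[\e]$, $f\in A(x)$, $g\in A(y)$ and $h\in A(x,y)$. Under $\pi$ it becomes the contraction of $x$ with $y$.
\end{lem}

\begin{proof}
A monomial of $F_0(x,y)$ is a monomial of $F_0$ times either $\du(\alpha p)\du(\beta q)$ or $\du(\alpha u)$. Here $\alpha,\beta\in\{1,\e\}$, and $p,q,u$ are symbols of $\mathcal P$ containing respectively $x$, $y$, and both. Use the two formulas on these monomials to define an $F_0$-linear map $F_0(x,y)\to T$.

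By linearity the formulas then hold for symbols and all $\alpha,\beta\in F_0[\e]$. Absorbing coefficients into $\alpha$ and $\beta$, we get the first formula for arbitrary polynomials $f,g$ in the symbols. For the second formula it remains to treat $h=pq$. This follows from the first formula and
$$\du(\alpha pq)=\du(\alpha p)\du(\e q)+\du(\e\alpha p)\du(q).$$

The kernel of $F_0(x,y)\to T(x,y)$ is spanned by products of a monomial and an element $\du(\alpha f)$, where $f$ is a multihomogeneous relation among dot and triple products. If $f$ involves neither $x$ nor $y$, the product maps to zero by linearity. If it involves one or both, the product maps to zero by the first or the second formula. So the map descends to $T(x,y)$. The last assertion is \eqref{contr}.
\end{proof}

\subsection{Diagrams}
A \emph{diagram} is a finite graph with trivalent vertices, each with a cyclic order of its half-edges, and univalent vertices, called \emph{legs}, each labelled by a letter. Loops, multiple edges and circles without vertices are allowed.

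A diagram $\Gamma$ defines an $O(V)$-invariant function $\Gamma(s;\varphi)$ on $W\times\Lambda$: put $\varphi$ at the trivalent vertices and the screws at the legs, and contract along the edges. The same recipe on $K^3$, with the triple product at the vertices, defines $f_\Gamma\in A$. For $\Gamma$ connected, with first Betti number $\ell$, put
$$\ev\Gamma=\du\bigl((2\e)^\ell f_\Gamma\bigr)\in T.$$
Extend $\ev$ multiplicatively to all diagrams, and then linearly.

\begin{lem}\label{ev}
\begin{enumerate}
\item If $\Gamma'$ is obtained from $\Gamma$ by joining the legs $x$ and $y$, then $\ev\Gamma'=c_{xy}(\ev\Gamma)$.
\item $\pi(\ev\Gamma)=\Gamma(s;b')$.
\item The map $\ev$ is onto $T$. The weight of $\ev\Gamma$ is the number of trivalent vertices.
\item If $\Gamma$ has a component with trivalent vertices and without legs, then $\ev\Gamma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Joining two components adds their Betti numbers, and joining two legs of one component raises its Betti number by one. So (1) is Lemma \ref{formal}.

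A single edge evaluates to $a'$ and a tripod to $b'$. Every diagram is obtained from a disjoint union of these by joining legs, which gives (2).

The diagram $B$ of \eqref{bubble} evaluates to $4a$, and a tripod with $B$ attached to one leg evaluates to $4b$. So $\ev$ is onto. A connected diagram with $n$ legs has $n-2+2\ell$ trivalent vertices. Its value is zero for $\ell\ge2$, and has degree $1-\ell$ in the $v$'s otherwise. This gives the rest of (3), and (4).
\end{proof}

\subsection{Removing determinants}
Write $a_x=a(x,\cdot)$, $a'_x=a'(x,\cdot)$ and $b'_x=b'(x,\cdot,\cdot)$.

\begin{lem}\label{selfdual}
For $\varphi\in\Lambda_+$ and $x,y,z\in V$ we have
$$\varphi(x,y,z)\,\Delta=a'_x\wedge a'_y\wedge a'_z\wedge\varphi.$$
\end{lem}

\begin{proof}
The identity is linear in $\varphi$ and $H$-equivariant. Since $\Lambda_+$ is irreducible, it suffices to take $\varphi=v_1\wedge\omega_2\wedge\omega_3$. On basis vectors both sides vanish unless $\{x,y,z\}=\{f_1,e_2,e_3\}$. For $(x,y,z)=(f_1,e_2,e_3)$ the left side is $\Delta$, and the right side is $\omega_1\wedge v_2\wedge v_3\wedge v_1\wedge\omega_2\wedge\omega_3=\Delta$.
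\end{proof}

\begin{thm}\label{fft}
The basic invariants form a minimal set of generators of $R$.
\end{thm}

\begin{proof}
Consider a function $\Phi(s;\tau^{\otimes r})$ as in Proposition \ref{multilinear}. By Theorem \ref{weyl}(1), we may suppose that $\Phi$ is a product of inner products and at most one determinant. If $r=0$, it is a monomial in the $a'_{ij}$ and $\Delta_I$.

Let $r>0$. The function is a complete contraction of screws, $r$ copies of $b'$, and at most one copy of $\Delta$. Lemma \ref{selfdual} expresses the tensor $b'\otimes\Delta$ as a signed sum of permutations of $a'\otimes a'\otimes a'\otimes b'$. So $\Delta$ can be removed, and the function is a linear combination of functions $\Gamma(s;b')$. By Lemma \ref{ev}(2) these lie in $\pi(T)$. Hence the basic invariants generate $R$.

No two basic invariants have the same multidegree and weight. For minimality it is therefore enough to see that none is a polynomial in invariants of smaller degree. This is clear in degrees $2$ and $3$. The invariant $\Delta_I$ has weight $0$, so such a polynomial could involve only the $a'_{ij}$. But a reflection of $V$ fixes the $a'_{ij}$ and changes the sign of $\Delta_I$.
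\end{proof}

\section{Relations}\label{rel}

In this section $\operatorname{char}K=0$. Let $F=F_0[\Delta_I]$ be the polynomial ring on symbols for the basic invariants.

\subsection{Four families of relations}
An identity between alternating forms stands below for the relations obtained by evaluating it on the $s_i$. The letters $x,y,z,x',y',z'$ also range over the $s_i$.

\smallskip\noindent\textbf{(R1)} The real and dual parts of
$$[x,y,z]\,[x',y',z']=\det\begin{pmatrix}x\cdot x'&x\cdot y'&x\cdot z'\\ y\cdot x'&y\cdot y'&y\cdot z'\\ z\cdot x'&z\cdot y'&z\cdot z'\end{pmatrix}$$
and of $(a_x+\e a'_x)\wedge(b+\e b')=0$.

\smallskip\noindent\textbf{(R2)} $b\wedge b'=0$.

\smallskip\noindent\textbf{(R3)} Take fourteen additional letters $x_1,\dots,x_7,y_1,\dots,y_7$. Let $\Theta$ be a monomial in the symbols $a,a',b,b'$ in which each of these letters occurs exactly once, and every factor contains at least one of them. The relation is
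$$\sum_{\sigma\in S_7}\operatorname{sgn}(\sigma)\,c_{x_1y_{\sigma(1)}}\cdots c_{x_7y_{\sigma(7)}}\Theta=0,$$
where the left side is computed by Lemma \ref{formal} and lifted homogeneously to $F_0$.

\smallskip\noindent\textbf{(R4)}
\begin{gather*}
b'(x,y,z)\Delta=a'_x\wedge a'_y\wedge a'_z\wedge b',\qquad
b(x,y,z)\Delta=a_x\wedge a'_y\wedge a'_z\wedge b',\\
2a(x,y)\Delta=a'_x\wedge b'_y\wedge b',\qquad
a'_x\wedge\Delta=0,\qquad
\Delta_I\Delta_J=-\det(a'_{ij})_{i\in I,\,j\in J}.
\end{gather*}

For example, $\Theta=\prod_ka'(s_{i_k},x_k)\,a'(s_{j_k},y_k)$ gives in (R3) a $7\times7$ minor of $(a'_{ij})$. In general $\Theta$ has at most $14$ factors, each with at most two of the $s_i$. So all the relations have degree at most $28$.

These relations hold in $R$. By Theorem \ref{weyl}(2) and the product rule for $\du$, the relations (R1) define $T$. The form $b\wedge b'$ vanishes because each term of $b'$ contains an $\omega_i$. The relations (R3) hold because $\wedge^7V=0$. The first relation of (R4) is Lemma \ref{selfdual}, and replacing $x$ by $\e x$ gives the second. The third follows from \eqref{bubble} on contracting the last two arguments of the first with $b'_y$. The last two are those of Theorem \ref{weyl}(2), the Gram determinant of our basis being $-1$.

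\subsection{The ideal of the $O(V)$-orbit}
Let $Y\subset\Lambda$ be the closure of $O(V)\cdot b'$. It is the union of $Z_0\subset\Lambda_+$ and its mirror image in $\Lambda_-$. Extend $\delta$ to $\Lambda$ by projection, and let $\bar\delta$ be its transform under a reflection.

Let $\theta(\varphi)$ be the complete contraction of $\varphi$ with itself. Let $C(x,y,z,w;\varphi)$ be the contraction of $\varphi(x,y,\cdot)$ with $\varphi(z,w,\cdot)$. Consider the following combination of diagrams with four legs:
\begin{align*}
X=4\,C(x,y,z,w)&-B(x,z)a'(y,w)-a'(x,z)B(y,w)\\
&+B(x,w)a'(y,z)+a'(x,w)B(y,z).
\end{align*}
We have $\ev C=\du\bigl((x\cdot z)(y\cdot w)-(x\cdot w)(y\cdot z)\bigr)$ and $\ev B=4a$. Hence
\begin{equation}\label{evX}
\ev X=0.
\end{equation}

\begin{lem}\label{ideal}
Let $\mathfrak b\subset K[\Lambda]$ be the ideal generated by $\theta$, by $\delta+\bar\delta$, and by the quadrics $\varphi\mapsto X(x,y,z,w;\varphi)$ with $x,y,z,w\in V$. The ideal of $Y$ is $\mathfrak b+K(\delta-\bar\delta)$.
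\end{lem}

\begin{proof}
By \eqref{evX} and Lemma \ref{ev}, the generators of $\mathfrak b$ vanish on $Y$. The space of quadrics vanishing on $Y$ is
$$\Lambda_+^*\Lambda_-^*\cong S^2E^*\otimes S^2E.$$
It is the sum of three irreducible modules: the trivial module, the adjoint module $\wedge^4V$, and the module whose highest weight is twice the highest root. We show that each lies in $\mathfrak b$.

The first is spanned by $\theta$. For the second, alternate $X$ in its four arguments; only the term $4C$ survives. The result is non-zero for $\varphi=u_1^*\wedge(u_2^*\wedge u_3^*+u_4^*\wedge u_5^*)$ at $(u_2,u_3,u_4,u_5)$, where $(u_i)$ is an orthonormal basis. For the third, note that
$$X(f_1,f_2,f_1,f_2;\varphi)=4\,a'(u,u),$$
where $u$ is the vector dual to $\varphi(f_1,f_2,\cdot)$. This is not identically zero, since $u$ can be any vector orthogonal to $f_1$ and $f_2$. It depends quadratically on $f_1\wedge f_2$, so it is a highest weight vector of the required weight.

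Modulo $\Lambda_+^*\Lambda_-^*$, the ideal of $Y$ is $\delta K[\Lambda_+]\oplus\bar\delta K[\Lambda_-]$. The multiples of $\delta+\bar\delta$ give all of this in degrees greater than $4$. In degree $4$ one has to add $\delta-\bar\delta$.
\end{proof}

\subsection{Completeness of the relations}

\begin{prop}\label{kerpi}
The kernel of $\pi:T\to R$ is the ideal $\mathfrak a$ generated by \textup{(R2)} and \textup{(R3)}.
\end{prop}

\begin{proof}
By Lemma \ref{ev}, an element of the kernel has the form $\ev\Phi$, where $\Phi$ is a combination of diagrams with $\Phi(s;b')=0$. The $O(V)$-invariant function $\Phi(s;\varphi)$ then vanishes on $W\times Y$.

By Theorem \ref{weyl}(1) and polarization, diagrams span the $O(V)$-invariants of any number of vectors and a three-form. So Lemma \ref{ideal} and complete reducibility show that $\Phi(s;\varphi)$ is a linear combination of functions of three kinds:
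\begin{enumerate}
\item[(i)] $X$ joined to a diagram with four additional legs;
\item[(ii)] $\theta$ or $\delta+\bar\delta$, multiplied by a diagram;
\item[(iii)] $\Delta_I(\delta-\bar\delta)$, multiplied by a monomial in the $a'_{ij}$.
\end{enumerate}
We represent each by a combination of diagrams whose image under $\ev$ lies in $\mathfrak a$.

In case (i) the image is zero, by \eqref{evX} and Lemma \ref{ev}(1). In case (ii) it is zero by Lemma \ref{ev}(4), since $\theta$ and $\delta+\bar\delta$ are combinations of diagrams without legs. In case (iii), $\Delta_I(\delta-\bar\delta)$ is represented by a combination of diagrams with four trivalent vertices which is alternating in its six legs. Its image is alternating, of degree $6$ and weight $4$. The monomials of this degree and weight have the shapes $aaa'$ and $bb'$. Alternation kills the former, and turns the latter into multiples of (R2).

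After subtracting these combinations, we may suppose that $\Phi(s;\varphi)$ vanishes on all of $W\times\Lambda$. Replace each circle by the scalar $6$, which does not change $\ev\Phi$. Now polarize and apply Theorem \ref{weyl}(2) for $O(V)$. Up to the rule that reversing a cyclic order changes the sign, which $\ev$ respects, $\Phi$ is a combination of sums $\sum_{\sigma\in S_7}\operatorname{sgn}(\sigma)\Gamma_\sigma$. Here $\Gamma$ is a diagram with additional legs $x_1,\dots,x_7,y_1,\dots,y_7$, and $\Gamma_\sigma$ is obtained by joining $x_k$ to $y_{\sigma(k)}$ for all $k$.

The element $\ev\Gamma$ is a $T$-linear combination of the monomials $\Theta$ of (R3). By Lemma \ref{ev}(1), the image of each such sum is a $T$-linear combination of the relations (R3).
\end{proof}

\begin{thm}\label{sft}
The kernel of $F\to R$ is generated by \textup{(R1)--(R4)}.
\end{thm}

\begin{proof}
The kernel is homogeneous for the weight. An element of weight $0$ involves only the $a'_{ij}$ and $\Delta_I$. By Theorem \ref{weyl}(2) it is a consequence of the $7\times7$ minors in (R3) and the last two relations of (R4).

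A monomial of positive weight has a factor $a$, $b$ or $b'$. So the first three relations of (R4), which preserve the weight, remove its factors $\Delta_I$ one at a time. Hence an element of the kernel of positive weight is congruent to an element of $F_0$, and Proposition \ref{kerpi} applies.
\end{proof}

\section{The Hilbert series and the Gorenstein property}\label{gor}

We return to any characteristic other than $2$ and $3$.

\begin{thm}\label{hilb}
The algebra $\mathcal R$ is free over $K[\delta]$, with fibre $R$ at $\delta=0$ and fibre $A\otimes A$ at $\delta=1$. The multigraded Hilbert series of $R$ is $h_A^2$, with $h_A$ as in \eqref{hilbA}.
\end{thm}

\begin{proof}
Fix a multidegree in $s_1,\dots,s_m$. The corresponding part of $\mathcal R$ is a torsion-free $K[\delta]$-module, non-negatively graded by the degree on $\Lambda_+$. It is therefore free. So its quotients by $\delta$ and by $\delta-1$ have the same dimension. These quotients are identified in Proposition \ref{transfer}.
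\end{proof}

\begin{thm}\label{cm}
The ring $R$ is factorial and Gorenstein. For $m\ge2$ its dimension is $6m-6$.
\end{thm}

\begin{proof}
The invariants of a connected reductive group acting linearly on a polynomial ring form a Cohen--Macaulay ring if the characteristic is $0$ \cite{hr}, or if the polynomial ring has a good filtration \cite{hash}. So $\mathcal R$ is a Cohen--Macaulay domain, and $R=\mathcal R/(\delta)$ is Cohen--Macaulay.

The group $G$ is connected and has no non-trivial characters. Hence the irreducible factors of an invariant are invariant, and $R$ is factorial. A finitely generated factorial Cohen--Macaulay algebra is Gorenstein \cite{mur}. The dimension follows from Theorem \ref{hilb} and $\dim A=3m-3$.
\end{proof}

\section{The ring of invariants $K[\mathfrak{se}(3)^{\oplus m}]^{SE(3)}$}\label{inv}

Theorems \ref{fft}, \ref{sft}, \ref{hilb} and \ref{cm} together give our main result.

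\begin{thm}\label{main}
Let $\operatorname{char}K\ne2,3$ and $m\ge1$.
\begin{enumerate}
\item \textbf{First fundamental theorem.} $R$ is minimally generated by the $m(m+1)+2\binom m3+\binom m6$ invariants $a_{ij}$, $a'_{ij}$, $b_{ijk}$, $b'_{ijk}$, $\Delta_I$.
\item \textbf{Second fundamental theorem.} If $\operatorname{char}K=0$, the relations among them are generated by \textup{(R1)--(R4)}.
\item $R$ is factorial and Gorenstein, with Hilbert series $h_A^2$.
\end{enumerate}
\end{thm}

\subsection{Three screws, screw systems and covariants}
Define $d_0,\dots,d_m$ by $\det(a_{ij}+ta'_{ij})=\sum_kd_kt^k$.

\begin{cor}\label{small}
For $m\le2$, $R$ is the polynomial ring on the $a_{ij}$ and $a'_{ij}$. For $m=3$, it is the complete intersection with fourteen generators and the two relations
$$b_{123}^2=d_0,\qquad 2\,b_{123}\,b'_{123}=d_1.$$
\end{cor}

\begin{proof}
In each case the algebra described maps onto $R$, so it suffices to compare Hilbert series. For $m\le2$, $A$ is the polynomial ring on the dot products. For $m=3$, the series of $A$ by total degree is $(1-t^6)/\bigl((1-t^2)^6(1-t^3)\bigr)$. The two relations are coprime of degree $6$, so the algebra they define has the square of this series.
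\end{proof}

A \emph{screw system} of order $m$ is an $m$-dimensional subspace of $V$ (cf. \cite{dg,selig}). Its invariants are the $G$-invariant polynomials in its Pl\"ucker coordinates, and they form the ring $R^{SL_m}$. Passing to the orthogonal complement reduces the orders $4$ and $5$ to the orders $2$ and $1$.

\begin{cor}
Let $\operatorname{char}K=0$. The invariants of screw systems of order $m$ form a polynomial ring, on $d_0,\dots,d_m$ for $m\le2$, and on $b_{123},b'_{123},d_2,d_3$ for $m=3$.
\end{cor}

\begin{proof}
It is classical that the $SL_m$-invariants of two symmetric $m\times m$ matrices form the polynomial ring on $d_0,\dots,d_m$. The relations of Corollary \ref{small} are $SL_3$-invariant, and taking invariants is exact.
\end{proof}

\begin{cor}
The $R$-module of equivariant polynomial maps $W\to V$ is generated by $s_i$, $\e s_i$, $s_i\times s_j$, $\e(s_i\times s_j)$, and the screws dual to the linear forms $\Delta(s_{i_1},\dots,s_{i_5},\cdot)$.
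\end{cor}

\begin{proof}
Pairing with an extra screw by $a'$ identifies these maps with the invariants of $m+1$ screws which are linear in the last one. Apply Theorem \ref{fft}.
\end{proof}

\subsection{The translation subgroup}
The same method gives the invariants of the subgroup $K^3\subset G$ of translations, which were also studied in \cite{cd}. Write $s_i=\omega^{(i)}+\e v^{(i)}$. For $1\le\mu,\nu\le3$ and $i<j<k$ put
$$p_{\mu\nu}^{ijk}=(\omega^{(i)}\times\omega^{(j)})_\mu\,v^{(k)}_\nu+(\omega^{(j)}\times\omega^{(k)})_\mu\,v^{(i)}_\nu+(\omega^{(k)}\times\omega^{(i)})_\mu\,v^{(j)}_\nu.$$

\begin{thm}
Let $\operatorname{char}K=0$. The translation invariants of $m$ screws are generated by the coordinates of the $\omega^{(i)}$, together with
$$a'_{ij},\qquad p^{ijk}_{\mu\nu}+p^{ijk}_{\nu\mu},\qquad\Delta(f_\mu,s_{i_1},\dots,s_{i_5}),\qquad\Delta_I.$$
\end{thm}

\begin{proof}
Translations fix the $f_\mu$, and add a skew-symmetric matrix to $(p^{ijk}_{\mu\nu})$. So the listed functions are invariant. The translations form the unipotent radical of the stabilizer of $\e V$ in $H$. The Levi factor $GL_3$ preserves the span of the listed functions. It therefore suffices to generate the highest weight vectors of $H$ in $K[W]$.

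Such a vector has the form $\Phi(s;u)$, where $\Phi$ is an $H$-invariant which is multilinear in some additional vectors. The tensor $u$ is a tensor product of copies of $f_1$, of $f_1\wedge f_2$, and of at most one of $f_1\wedge f_2\wedge f_3$ and $f_1\wedge f_2\wedge e_3$. Expand $\Phi$ by Theorem \ref{weyl}(1).

Suppose that $f_1\wedge f_2\wedge e_3$ occurs. The corresponding form $\omega_1\wedge\omega_2\wedge v_3$ lies in $\Lambda_+$, so Lemma \ref{selfdual} removes any determinant. The span of $f_1,f_2,e_3$ is isotropic, so in a non-zero term every slot of $u$ is paired with a screw. The result is a polynomial in the $\omega^{(i)}_\mu$, the $a'_{ij}$ and the $p_{33}^{ijk}$.

Otherwise, $\Phi(s;u)$ is a polynomial in the $\omega^{(i)}_\mu$, the $a'_{ij}$, and determinants of screws and some of the $f_\mu$. Those with at most one $f_\mu$ are listed. Those with three are polynomials in the $\omega^{(i)}_\mu$. Those with two are, up to sign, $4\times4$ minors with rows $\omega_1,\omega_2,\omega_3,v_\nu$. Expanding along the row $\omega_\nu$ expresses them through the $\omega^{(i)}_\nu$ and the $p^{ijk}_{\nu\nu}$.
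\end{proof}

\end{document}
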